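# Ramsey equivalence for a graph versus a clique: classification and sharp threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

Boyadzhiyska, Clemens, Gupta and Rollin proved that $(T,K_t)$ and $(T,K_t\cdot aK_b)$ are Ramsey equivalent when $T$ is a star or a suitable caterpillar and $t\ge(2b-1)a+O_T(b)$. We show that the true threshold is $(1+o(1))(b-1)a$ as $a\to\infty$. We also prove that these trees are the only connected graphs for which such an equivalence holds for large $t$. This settles their problem on trees and, for connected graphs, both of their questions on woven graphs.

## 1. Introduction

Write $F\to(G,H)$ if every red/blue colouring of $E(F)$ has a red copy of $G$ or a blue copy of $H$. Write $(G,H)\sim(G',H')$ if the two pairs have the same such graphs $F$. Throughout, $t\ge3$, and $|G|$ is the number of vertices of $G$. For $1\le a\le t$ and $b\ge2$, the graph $K_t\cdot aK_b$ consists of $K_t$ and $a$ disjoint copies of $K_b$, each sharing one vertex with $K_t$.

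For $0\le s'<s$, the *suitable caterpillar* $T(s,s')$ is a three-vertex path, its *spine*, with $s$ leaves attached to each end and $s'$ leaves attached to the middle. Call a graph *special* if it is a suitable caterpillar or a star with at least two edges.

A graph $G$ is *$k$-woven* if, whenever an edge $uv$ of a graph lies in all its copies of $G$, these copies can be destroyed by deleting at most $k$ other edges at $u$ and at most $k$ other edges at $v$. It is *woven* if it is $k$-woven for some $k$.

### Previous results

Boyadzhiyska, Clemens, Gupta and Rollin [1] proved the following.

* Special trees are woven, and $T(s,s')$ is $2(s+1)^2$-woven.
* If $G$ is $k$-woven, then $(G,K_t)\sim(G,K_t\cdot aK_b)$ whenever
$$t\ge 4k+2\,r(G,K_{b-1})+(a-1)(2b-1),\tag{1}$$
where $r$ denotes the Ramsey number. For special stars and $K_t\cdot K_2$, every $t\ge3$ works.
* $(T,K_t)\not\sim(T,K_t\cdot K_2)$ for all trees of odd diameter and for a restricted class of trees of even diameter.

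They left the remaining trees open. They asked whether other woven graphs exist, and whether non-woven graphs can give an equivalence. They had no non-trivial lower bound on $t$. They also left open whether both entries of $(T,K_t)$ can be changed at once.

I know of no later progress on these problems. Liu [6] characterised Ramsey equivalence for tuples of highly connected graphs, a class that does not include $K_t\cdot K_2$.

### New results

**Theorem A (classification).** Let $G$ be a connected graph with at least one edge. If $G$ is not special and $t>\omega(G)$, then $(G,K_t)\not\sim(G,H)$ for every connected $H\ne K_t$. Consequently, the following are equivalent:

1. $G$ is special.
2. $G$ is woven.
3. For all $a,b$, we have $(G,K_t)\sim(G,K_t\cdot aK_b)$ for all large $t$.
4. $(G,K_t)\sim(G,K_t\cdot K_2)$ for some $t>\omega(G)$.

The implications $1\Rightarrow2\Rightarrow3$ are from [1], and $3\Rightarrow4$ is trivial.

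**Theorem B (sharp threshold).** Let $T$ be special.

(a) For every $\varepsilon>0$ there is $C=C(T,\varepsilon)$ with the following property. Let $H$ consist of $K_t$ and pairwise disjoint graphs, each having one vertex in $K_t$ and at most $p$ other vertices. Put $n=|H|-t$. If $t\ge(1+\varepsilon)n+Cp$, then $(T,K_t)\sim(T,H)$.

(b) If $a\le t\le a(b-1)$, then $(T,K_t)\not\sim(T,K_t\cdot aK_b)$.

Thus the least $t_0$ such that $(T,K_t)\sim(T,K_t\cdot aK_b)$ for all $t\ge t_0$ satisfies
$$t_0=(1+o(1))\,a(b-1)\qquad\text{as }a\to\infty,\text{ uniformly in }b.$$

**Theorem C (the tree cannot change).** Let $T$ be a tree with at least one edge, and let $G,H$ be connected with $(G,H)\sim(T,K_t)$. Then, after possibly swapping $G$ and $H$, we have $G=T$ and $K_t\subseteq H$. If $T$ is not special, then also $H=K_t$.

Finally, (1) gives $(T(s,0),K_t)\sim(T(s,0),K_t\cdot K_2)$ for $t\ge8(s+1)^2+2$. The quadratic dependence on $s$ is necessary.

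**Proposition D.** If $s-1\ge 2$ is a prime power and $3\le t\le\binom s2+1$, then $(T(s,0),K_t)\not\sim(T(s,0),K_t\cdot K_2)$.

We do not treat the range $t\le\omega(G)$. Our constant $C$ is large, so (1) can be the better bound when $a$ is small.

## 2. Standard tools

A *block* is a maximal 2-connected subgraph or a bridge. Let $K_r(n)$ be the complete $r$-partite graph with parts of size $n$. A graph is *$q$-vertex-Ramsey for $J$* if every $q$-colouring of its vertices has a monochromatic copy of $J$.

**(T1)** If $J_1,J_2$ are $K_t$-free, then some $K_t$-free graph $\Gamma$ satisfies $\Gamma\to(J_1,J_2)$. This is due to Nešetřil and Rödl [3].

**(T2)** If $Q$ is 2-connected and $J$ is $Q$-free, then for every $q$ some $Q$-free graph is $q$-vertex-Ramsey for $J$.

Indeed, Erdős and Hajnal [4] showed that there are uniform hypergraphs of any uniformity at least two with arbitrarily large girth and chromatic number. Put a copy of $J$ on each hyperedge of such a $|J|$-uniform hypergraph. Every short cycle lies in one hyperedge. Any two edges of $Q$ lie on a common cycle, so a copy of $Q$ would lie in one hyperedge too.

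**(T3)** If $T$ is a tree with $g\ge2$ vertices, greedy embedding shows that every $T$-free graph is $(g-2)$-degenerate. Hence it is $g$-colourable and has average degree less than $2g$.

## 3. Frames

For $S\subseteq V(J)$, form $J[S,m]$ from $m$ disjoint copies of $J$, called *layers*, by identifying all copies of each vertex of $S$ and merging parallel edges.

A *frame* for $G$ is a triple $(J,K,S)$ with $K\subseteq S\subseteq V(J)$ and $|K|=t$ such that:

* **(F1)** no vertex of $K$ has a neighbour in $S$;
* **(F2)** $J+uv$ contains $G$ for all distinct $u,v\in K$;
* **(F3)** $J[S,m]$ is $G$-free for every $m$.

**Lemma 1.** Every connected graph $G$ containing a cycle has a frame.

*Proof.* Let $Q$ be a block of $G$ with the most edges. It is 2-connected, and every copy of $Q$ in $G$ is a block. Root the block tree, and let $Q_0$ be a copy of $Q$ farthest from the root. At most one vertex of $Q_0$ lies in another copy of $Q$. So $Q_0$ has an edge $xy$ neither end of which lies in another copy.

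Take a set $K$ of $t$ vertices. For each pair in $K$, add a new copy of $G-xy$ with $x,y$ identified with that pair. Call the result $J$, and put $S=K$. Then (F1) and (F2) hold.

The graph $B=J[K,m]$ is a union of copies of $G-xy$, which we call *sheets*. Each sheet $\Sigma$ is induced and is attached to the rest of $B$ only at its copies of $x,y$. This gives the following shortcut property.

> A path with both ends in $\Sigma$ that is not contained in $\Sigma$ makes exactly one excursion, which runs between $x$ and $y$. Replacing the excursion by $xy$ gives a strictly shorter path in $\Sigma+xy\cong G$.

The same holds in the subgraph $B'$ formed by the copies of $Q_0-xy$.

*Step 1: $B'$ is $Q$-free.* An *ear sequence* $E_0,E_1,\dots$ starts with an edge $E_0$. Each later $E_i$ is a path meeting the union of its predecessors exactly in its two ends. In a 2-connected graph, every ear sequence extends to a *complete* one, which covers all edges. Choose a complete ear sequence of $Q$ whose sequence of lengths is lexicographically least.

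Suppose $B'$ contains $Q$, and view this ear sequence inside that copy. Let $\Sigma'$ be the copy of $Q_0-xy$ containing $E_0$. Since $\Sigma'$ has fewer edges than $Q$, there is a first ear $E_i$ not contained in $\Sigma'$. Its ends lie in $\Sigma'$, so we can shortcut it to a path $E_i'$.

Now $E_0,\dots,E_{i-1},E_i'$ is an ear sequence in $\Sigma'+xy\cong Q$. Any completion of it contradicts minimality. This proves Step 1.

The graph $B$ arises from $B'$ by attaching parts of sheets at single vertices. Hence every copy of $Q$ in $B$ lies in one sheet. By the choice of $xy$, it also avoids $K$.

*Step 2: $B$ is $G$-free.* For an ordering $Q_1,\dots,Q_h$ of all copies of $Q$ in $G$, put
$$d_i=\operatorname{dist}_G(Q_i,\;Q_1\cup\dots\cup Q_{i-1})\qquad(2\le i\le h).$$
Choose the ordering with $(d_2,\dots,d_h)$ lexicographically least.

Suppose $\phi$ embeds $G$ in $B$, and let $\Sigma$ be the sheet containing $\phi(Q_1)$. This sheet has only $h-1$ copies of $Q$. So there is a first $i$ with $\phi(Q_i)\not\subseteq\Sigma$, and then $\phi(Q_i)$ is disjoint from $\Sigma$.

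In $\Sigma+xy\cong G$, take an ordering that begins with $\phi(Q_1),\dots,\phi(Q_{i-1}),Q_0$, and denote its distances by $d_j'$. The shortcut property gives $d_j'\le d_j$ for $j<i$. In $B$ there is a path of length at most $d_i$ from $\phi(Q_1\cup\dots\cup Q_{i-1})$ to $\phi(Q_i)$. It reaches $x$ or $y$ before leaving $\Sigma$, so $d_i'<d_i$. This contradicts minimality. ∎

**Lemma 2.** Every non-special tree $T$ with at least one edge has a frame.

*Proof.* Let $T/e$ be obtained by contracting an edge $e$ to a vertex $u$. Call $(e,S_0)$ a *witness* if $S_0\subseteq V(T/e)$ contains $u$ but no neighbour of $u$, and
$$R=(T/e)[S_0,m]$$
is $T$-free for every $m$. Given a witness, $t$ disjoint copies of $T/e$ form a frame. Here $K$ consists of the copies of $u$, and $S$ is the union of the copies of $S_0$.

We find a witness by induction on the diameter. The case $T=K_2$ is trivial, and trees of diameter 2 are special. Otherwise, let $T^\circ$ be obtained from $T$ by deleting all leaves. A witness for $T^\circ$ is also a witness for $T$, because the graph $R$ for $T$ arises from that for $T^\circ$ by attaching leaves. So we may assume that $T^\circ$ is special.

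In each case below we choose $(e,S_0)$ and suppose that $\phi$ embeds $T$ in $R$. Call a vertex of $R$ *full* if all its edges belong to $\phi(T)$. Since $\phi(T)$ has no 4-cycle:

> **(∗)** If $w\notin S_0$ has two neighbours in $S_0$, then at most one copy of $w$ is full.

**Case 1: $T^\circ$ is a star.** Let $c$ be its centre. Let $w_1,\dots,w_q$ be the neighbours of $c$ of largest degree in $T$, and call this degree $s+1\ge2$. Choose a leaf $z_i$ adjacent to $w_i$. Take $e=cw_1$ and $S_0=\{u,z_2,\dots,z_q\}$.

The graph $R$ is bipartite, and one of its classes is $W=N_R(u)$. If $\phi(c)\notin W$, then $\phi(w_1),\dots,\phi(w_q)$ are full copies of vertices among $w_2,\dots,w_q$. This contradicts (∗), so $\phi(c)\in W$.

Since $c$ has at least two non-leaf neighbours, $\phi(c)$ is a copy of some $w_i$ with $2\le i\le q$. Hence $q\ge2$, the vertex $c$ has exactly two non-leaf neighbours, and $\deg c\le s+1$. So $T$ is a suitable caterpillar, a contradiction.

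In the remaining cases $T^\circ=T(s,s')$, with spine $\alpha\beta\gamma$. Root $T$ at $\beta$. Each of $\alpha,\gamma$ has exactly $s$ non-leaf children, and all children of vertices off the spine are leaves. Call a vertex of $R$ *inner* if it has at least two non-leaf neighbours. Then $\phi$ maps the spine to inner vertices.

**Case 2: $\deg\beta>\min(\deg\alpha,\deg\gamma)$.** Assume $\deg\alpha\le\deg\gamma$. Take $e=\beta\gamma$ and $S_0=\{u,z\}$, where $z$ is a child of $\alpha$.

Every inner vertex is $u$, $z$ or a copy of $\alpha$. Comparing degrees gives $\phi(\beta)\in\{u,z\}$. So $\phi(\alpha)$ and $\phi(\gamma)$ are full copies of $\alpha$, contradicting (∗).

**Case 3: $\deg\beta\le\min(\deg\alpha,\deg\gamma)$.** Let $w_1,\dots,w_q$ be the children of $\gamma$ of largest degree $d\ge2$. By symmetry, we may assume that $\alpha$ has a child of degree greater than $d$, or at least $q$ children of degree $d$.

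Choose a child $z_i$ of $w_i$. Take $e=\gamma w_1$ and
$$S_0=N_{T/e}(\beta)\cup\{z_2,\dots,z_q\}.$$
This set is independent and contains $u$. Every inner vertex lies in $S_0$, or is a copy of $\beta$, or is a copy of some $w_i$ with $2\le i\le q$. A copy of $w_i$ has no non-leaf neighbours other than $u$ and $z_i$. There are three possibilities.

* *$\phi(\beta)\in S_0$.* Then $\phi(\alpha),\phi(\gamma)\notin S_0$, and each has at least $s+1$ non-leaf neighbours. Neither is a copy of some $w_i$, since such copies exist only when $s\ge q\ge2$. So both are copies of $\beta$, and both are full. This contradicts (∗).

* *$\phi(\beta)$ is a copy of $w_i$.* Then one of $\alpha,\gamma$ maps to $z_i$ and the other to $u$. The former has a child of degree at least $d$, which maps to a second, full copy of $w_i$. This gives a 4-cycle in $\phi(T)$.

* *$\phi(\beta)$ is a copy of $\beta$.* It is full, so all other copies of $\beta$ have degree at most one in $\phi(T)$. The non-leaf children of $\alpha,\gamma$ therefore map to non-leaves of $R$ that are not copies of $\beta$. In $N_{T/e}(\beta)$, only $\alpha$ and $u$ can have such neighbours. Thus one of $\alpha,\gamma$ maps to $u$. Its children of degree at least $d$ map to full copies of $w_2,\dots,w_q$. By (∗), it has at most $q-1$ such children, all of degree exactly $d$. This holds for neither $\alpha$ nor $\gamma$. ∎

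## 4. Forcing edges to be red

Fix a connected graph $G$ with $g=|G|\ge2$, and let $t>\omega(G)$. A colouring is *good* if it has no red $G$ and no blue $K_t$. A *pattern* is a graph with a distinguished *base* colouring. The words "base-red" and "base-blue" refer to that colouring.

We construct a substitute, valid for every such $G$, for the tree determiners of Burr, Erdős, Faudree, Rousseau and Schelp [5].

In a coloured graph, call a vertex set $U$ *thin* if it contains no red copy of $G-I$ for any independent set $I$ of $G$. If there is no red $G$, and $g$ vertices outside $U$ are completely joined to $U$ in red, then $U$ is thin.

A vertex set $W$ is *$(r,m)$-active* if, for any thin sets $U_1,\dots,U_m\subseteq W$, there are $r$ blue copies of $K_{t-2}$ in $W$ such that each $U_j$ is disjoint from at least one of them.

A vertex set of a pattern is *admissible* if it contains no base-blue $K_{t-1}$. An *$(r,m)$-gadget* is a pattern whose base colouring is good, and in which every good colouring makes some admissible set $(r,m)$-active.

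**Lemma 3.** Suppose an $(r,m)$-gadget $D$ exists. Let $P$ be a pattern, and let $A_1,\dots,A_h\subseteq V(P)$ be sets of size at most $m$, each spanning no base-blue edge. Then there is a pattern $F$ with a family of disjoint induced copies of $P$ such that:

1. Every base-red $G$ and every base-blue $K_t$ lies in one of the copies. In each copy, only vertices of $\bigcup A_i$ have neighbours outside the copy.
2. In every good colouring of $F$, there is a copy in which each $A_i$ splits into $r$ sets that each span no blue edge.

*Proof.* Take disjoint copies $D_1,\dots,D_h$ of $D$. For each tuple of admissible sets $W_i\subseteq V(D_i)$, add $g\,2^{hm|D|}$ new copies of $P$. In each of them, join $A_i$ completely to $W_i$ by base-blue edges, for every $i$.

The claim about base-red $G$ holds because $G$ is connected. A base-blue $K_t$ not contained in a copy of $P$ meets some $D_i$ and is not contained in it. Its vertices outside $D_i$ lie in copies of $A_i$, so there is exactly one of them. The other $t-1$ vertices then lie in an admissible set, which is impossible. This proves 1.

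Given a good colouring, choose an active admissible $W_i$ in each $D_i$. Among the copies of $P$ added for this tuple, some $g$ have identical colours on their joining edges. Consider one of these copies.

The red neighbourhood in $W_i$ of each vertex of $A_i$ is thin. So there are $r$ blue copies of $K_{t-2}$ such that each vertex of $A_i$ is completely blue to one of them. Two vertices that are completely blue to the same $K_{t-2}$ cannot be joined by a blue edge. This proves 2. ∎

The next construction follows the focusing method of Fox, Grinshpun, Liebenau, Person and Szabó [2].

**Lemma 4.** For $r=\chi(G)-1$ and every $m$, an $(r,m)$-gadget exists.

*Proof.* By (T1), choose a $K_t$-free $\Gamma\to(G,K_{t-1}(g2^m))$. By (T2), choose $K_t$-free graphs $\Gamma_1,\dots,\Gamma_r$ in turn, with $\Gamma_i$ being $2^{|\Gamma_1|+\dots+|\Gamma_{i-1}|}$-vertex-Ramsey for $\Gamma$. Make them base-blue, and join every two of them completely by base-red edges. This base colouring is good, since its red graph is $r$-partite.

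Take any good colouring. In $\Gamma_i$, find a copy of $\Gamma$ whose vertices all send the same colour to each vertex of the earlier graphs. Inside it, find a blue copy $X_i$ of $K_{t-1}(g2^m)$. All edges from $X_i$ to earlier graphs are red, since there is no blue $K_t$. The parts of $X_i$ are independent, since $\Gamma_i$ is $K_t$-free.

Let $W$ be the union of $t-2$ parts from each $X_i$. Then $W$ is admissible.

Given thin $U_1,\dots,U_m\subseteq W$, shrink each of these parts to $g$ vertices that lie in exactly the same sets $U_j$. Choose a blue $K_{t-2}$ across the shrunken parts of each $X_i$. If some $U_j$ met all $r$ of these cliques, it would contain a red $K_r(g)$. That graph contains $G-I$, where $I$ is a colour class of an optimal colouring of $G$. This contradicts thinness, so $W$ is active. ∎

**Lemma 5.** A $(1,2)$-gadget exists.

*Proof.* For bipartite $G$ this is Lemma 4. Otherwise, let $Q$ be a block of $G$ with the most edges. It is 2-connected.

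There is an independent set $I$ meeting every block, a device also used by Axenovich and Schmitteckert [7]. To find it, traverse the block tree away from a root block. Whenever the current block has no chosen vertex, choose one of its vertices that lies in no earlier block.

Let $J$ be $G-I$ together with $tg$ isolated vertices. It is $Q$-free. By (T2), choose $Q$-free graphs $J_i$ and $R_i$, for $1\le i\le t-2$, such that

* $J_i$ is $4\cdot2^{|J_1|+\dots+|J_{i-1}|}$-vertex-Ramsey for $J$;
* $R_i$ is $(\chi(G)-1)$-vertex-Ramsey for $J_i$.

Let $P$ consist of base-red copies of the $R_i$, with every two of them completely joined by base-blue edges. Apply Lemmas 3 and 4 with $A_i=V(R_i)$. The resulting pattern has a good base colouring, and the vertex set of each copy of $P$ is admissible.

In any good colouring, some copy of $P$ has a red $J_i$ in every $R_i$. We show that its vertex set is $(1,2)$-active.

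Let $U_1,U_2$ be thin. In each red $J_i$, find a copy $J_i'$ of $J$ whose vertices agree on membership in $U_1$, on membership in $U_2$, and on their colour to each vertex of the earlier graphs $J_j$. The set $V(J_i')$ is not thin, so it avoids $U_1\cup U_2$.

For $j<i$, fewer than $g$ vertices of $J_j'$ are completely red to $J_i'$, and the others are completely blue to it. Since $|J|>tg$, each $J_j'$ has a vertex that is completely blue to all later $J_i'$. These vertices form a blue $K_{t-2}$ avoiding $U_1\cup U_2$. ∎

Applying Lemma 3 with this gadget, and with single edges as the sets $A_i$, gives the following.

**Corollary 6.** For every pattern $P$ and every $K\subseteq V(P)$, there is a pattern $F(P,K)$ with a family of disjoint induced copies of $P$ such that:

1. Every base-red $G$ and every base-blue $K_t$ lies in one of the copies. In each copy, the vertices of $K$ have no neighbours outside the copy.
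2. In every good colouring, there is a copy in which all base-red edges disjoint from $K$ are red.

If $G$ is bipartite, the gadget has no base-red edges, so all base-red edges of $F(P,K)$ lie in the copies of $P$.

## 5. Proof of Theorem A

If $H$ is $K_t$-free, (T1) gives a $K_t$-free Ramsey graph for $(G,H)$. This graph is not Ramsey for $(G,K_t)$. Otherwise $H$ contains $K_t\cdot K_2$. It therefore suffices to find $F$ with
$$F\to(G,K_t)\qquad\text{and}\qquad F\not\to(G,K_t\cdot K_2).$$
As in [1], we force red structures around a central clique.

Let $(J,K,S)$ be a frame, given by Lemma 1 or Lemma 2. Choose a $K_t$-free $\Gamma_0\to(G,K_{t-1})$. Then choose a $K_t$-free $\Gamma$ that is $2^{|E(J)|}$-vertex-Ramsey for $\Gamma_0$. Define a pattern $P$ as follows.

* Its base-red graph is $J[S,|\Gamma|]$, with the layers indexed by $V(\Gamma)$.
* The set $K$ is a base-blue clique.
* For each $w\in V(J)\setminus S$ and each edge $ij$ of $\Gamma$, the copies of $w$ in layers $i$ and $j$ are joined by a base-blue edge.

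Let $F=F(P,K)$. By (F3), its base colouring has no red $G$. Its only base-blue copies of $K_t$ are the copies of $K$, and no base-blue edge leaves them. So $F\not\to(G,K_t\cdot K_2)$.

Suppose $F$ has a good colouring, and take the copy of $P$ given by Corollary 6. There is a copy of $\Gamma_0$ in $\Gamma$ whose layers are coloured identically.

Consider an edge $uw$ of $J$ with $u\in K$. By (F1), $w\notin S$. The copies of $w$ in the chosen layers carry a copy of $\Gamma_0$, so they contain a blue $K_{t-1}$. Their edges to $u$ all have one colour, which must therefore be red.

Hence the chosen layers are entirely red. By (F2), no edge inside $K$ is red. So $K$ is a blue $K_t$, a contradiction. ∎

## 6. Proof of Theorem B(a)

As in [1], we turn a matching red and use wovenness to repair the red graph. Here the matching is built in stages, each inside a maximum blue clique.

Let $T$ be $k$-woven, and put $g=|T|$. Choose an integer $\ell\ge4$ such that $\delta=1/\ell$ satisfies $(1+2\delta)/(1-2\delta)\le1+\varepsilon$. Put
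$$C=2^{\ell+3}g+2k\ell .$$
We may assume $n,p\ge1$. By adding edges to $H$, we may also assume that the attached graphs are cliques. Let them have $p_1,\dots,p_a\in[1,p]$ vertices outside $K_t$, so that $\sum p_j=n$.

Let $\varphi_0$ be a colouring of a graph $F$ with no red $T$ and no blue $H$. We must find a colouring of $F$ with no red $T$ and no blue $K_t$.

For a $t$-clique $L$ of $F$, call $v\in L$ *heavy in $L$* if it has more than $\delta t$ neighbours in $L$ along $\varphi_0$-red edges. Otherwise call it *light in $L$*. By (T3), $L$ has fewer than $2g\ell$ heavy vertices. Note also that $\delta t\ge2k$.

### 6.1 The recolouring process

Step $i$ chooses a nonempty blue matching $M_i$, vertex-disjoint from all earlier matchings. Its vertices are called *touched* from then on.

Turn the edges of $M_i$ red one at a time. After each edge, use wovenness to destroy all red copies of $T$ by turning blue at most $k$ other edges at each of its ends. The resulting colouring $\varphi_i$ has no red $T$, and $M_i$ is red in it. Only edges meeting $V(M_i)$ have changed.

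We will choose $M_i$ so that the following holds.

> **(†)** Every $t$-clique $L$ of $F$ with a light vertex in $V(M_i)$ contains a $\varphi_i$-red matching with more than $2g\ell$ edges.

**Claim 1.** After $i$ such steps, every $t$-clique $L$ containing a touched vertex has a red edge.

*Proof.* Suppose some light vertex of $L$ has been touched, and consider the last step at which this happened. The matching given by (†) has an edge with two light ends. No later step changes this edge.

Otherwise, all $h\ge1$ touched vertices of $L$ are heavy. Then $L$ originally had more than $h\delta t/2\ge kh$ red edges. Each vertex is touched at most once, so at most $kh$ edges of $L$ have been turned blue. ∎

Each step touches new vertices. It therefore suffices to show that another step is possible whenever $\varphi_i$ has a blue $K_t$.

Let $K$ be a **maximum** blue clique of $\varphi_i$, with $|K|\ge t$. By Claim 1, its vertices are untouched. So $K$ is also blue in $\varphi_0$.

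### 6.2 Confining the cliques that meet $K$

A *pendant at $u\in K$* is a set $Y\subseteq V(F)\setminus K$ such that $Y\cup\{u\}$ is a $\varphi_0$-blue clique. The next claim is an approximate König-type statement.

**Claim 2.** There are $X\subseteq V(F)\setminus K$ and $Z\subseteq K$ such that
$$|K|+|X|+|Z|+1\le t+(1+2\delta)n,\tag{2}$$
and $V(F)\setminus(K\cup X)$ is a union of at most $2^\ell$ sets, none of which contains a pendant of size $p$ at a vertex of $K\setminus Z$.

*Proof.* A *packing* for $I\subseteq\{1,\dots,a\}$ consists of distinct roots $u_j\in K$ and disjoint pendants $Y_j$ at $u_j$ with $|Y_j|=p_j$, for $j\in I$. Fix a packing with $|I|$ maximum.

If $|K|\ge t+\sum_{j\notin I}p_j$, choose a $t$-subset of $K$ containing the roots, and place the missing cliques in the rest of $K$. This gives a $\varphi_0$-blue $H$, which is impossible. Hence $|I|<a$ and
$$|K|+\sum_{j\in I}p_j\le t+n-1.\tag{3}$$

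We build a list of packings for $I$, all with the same roots, and declare some indices *moved*. We maintain two properties.

* An unmoved index $j$ has pendant $Y_j$ in every listed packing.
* For each moved index $j$, some listed packing avoids $Y_j$.

Initially the list contains only the fixed packing, and no index is moved.

In one *round*, process in turn each packing $\mathcal P$ that was listed at the start of the round. Choose a maximal collection of disjoint pendants $Y_j'$ at $u_j$, for distinct currently unmoved indices $j$, such that $|Y_j'|=p_j$ and each $Y_j'$ avoids all pendants of $\mathcal P$. Declare these indices moved. Append to the list the packing obtained from $\mathcal P$ by replacing these $Y_j$ with $Y_j'$. Both properties are preserved.

Each index moves at most once. So in one of the first $\ell$ rounds, the new pendants have total size at most $\delta n$. Fix such a round. Let $\mathcal L$ be the list at its start, so that $|\mathcal L|\le2^\ell$. Let $I_0$ be the set of indices moved before this round, and $I_1$ the set moved during it. Put
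$$X=\bigcup_{j\in I\setminus I_0}Y_j\;\cup\;\bigcup_{j\in I_1}Y_j',\qquad Z=\{u_j:j\in I_0\cup I_1\}.$$
Since every $p_j\ge1$, we have $|X|+|Z|\le\sum_{j\in I}p_j+2\delta n$. Together with (3), this gives (2).

For $\mathcal P\in\mathcal L$, let $\Omega_{\mathcal P}$ be the set of vertices outside $K$, $X$ and the pendants of $\mathcal P$. These sets cover $V(F)\setminus(K\cup X)$. Indeed, such a vertex is either avoided by the initial packing, or lies in some $Y_j$ with $j\in I_0$ and is avoided by another member of $\mathcal L$.

Suppose $\Omega_{\mathcal P}$ contains a pendant of size $p$ at some $u\in K\setminus Z$. Subsets of pendants are pendants. If $u$ is not a root, we can enlarge $\mathcal P$, contradicting the maximality of $|I|$. If $u=u_j$, then $j$ remained unmoved throughout the round, contradicting the maximality of the collection chosen for $\mathcal P$. ∎

### 6.3 Choosing the matching

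Call a pair of vertices *non-blue* if it is a non-edge of $F$ or is red in $\varphi_i$.

There is a set $M'$ of disjoint non-blue pairs in $K\cup X$ that covers $X$. To see this, first take a maximal such set inside $X$. The uncovered part $X'$ of $X$ is a blue clique. For $A\subseteq X'$, let $N(A)$ be the set of vertices of $K$ forming a non-blue pair with some vertex of $A$. Then $(K\setminus N(A))\cup A$ is a blue clique, so $|N(A)|\ge|A|$ by the maximality of $K$. Hall's theorem now matches $X'$ into $K$.

Let $M$ be a maximum matching on the vertices of $K\setminus Z$ not covered by $M'$. Then $M\cup M'$ covers all but at most $|Z|+1$ vertices of $K\cup X$. By (2),
$$\sigma:=|K|+|X|-|M|-|M'|\le\tfrac12\bigl(t+(1+2\delta)n\bigr)<t.$$
Every $A\subseteq K\cup X$ contains at least $|A|-\sigma$ pairs of $M\cup M'$. Since $K$ contains no pair of $M'$, it follows that $M\ne\emptyset$.

Put $M_{i+1}=M$. To check (†), let $L$ be a $t$-clique with a light vertex $u\in V(M)$. Then $u\in K\setminus Z$.

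Each set in Claim 2 contains fewer than $gp$ vertices of $L$ that are $\varphi_0$-blue to $u$. Otherwise (T3) would give a pendant of size $p$ at $u$ inside that set. Hence
$$|L\cap(K\cup X)|\ge t-\delta t-2^\ell gp.$$
So the number of pairs of $M\cup M'$ inside $L$ is at least
$$\tfrac12\bigl((1-2\delta)t-(1+2\delta)n\bigr)-2^\ell gp\;\ge\;\tfrac14Cp-2^\ell gp\;>\;2^\ell gp\;\ge\;2g\ell .$$

The edges of $M$ are red in $\varphi_{i+1}$. The pairs of $M'$ inside $L$ are edges of $F$, so they are red in $\varphi_i$. They avoid $V(M)$ and therefore stay red. This proves (†) and completes the proof. ∎

## 7. Lower bounds on $t$

Both proofs use Corollary 6 with $G=T$.

**Proof of Theorem B(b).** Let $T^-$ be $T$ with one leaf deleted, rooted at the neighbour of that leaf. Define a pattern $P$ as follows.

* Take disjoint base-blue cliques $K=\{u_0,\dots,u_{t-1}\}$ and $X=\{x_1,\dots,x_{t-1}\}$.
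* Add the base-blue edges $u_ix_j$ for all distinct $i,j\ge1$.
* For each $i\ge1$, attach new base-red copies of $T^-$ rooted at $u_i$ and at $x_i$.
* Join each base-red neighbour of $u_i$ to all of $X\setminus\{x_i\}$ by base-blue edges.

There is no base-red $T$. The only base-blue $K_t$ is $K$. Indeed, vertices outside $K\cup X$ have base-blue degree at most $t-2$, the vertex $u_0$ has neighbours only in $K$, and the remaining vertices form $t-1$ non-adjacent pairs.

In $F=F(P,K)$, each base-blue $K_t$ therefore has only $t-1<a(b-1)$ base-blue neighbours outside it. So $F\not\to(T,K_t\cdot aK_b)$.

Suppose $F$ has a good colouring, and take the copy of $P$ from Corollary 6. The trees rooted in $X$ are red. So every base-blue edge meeting $X$ is blue, since otherwise it would complete a red $T$.

For each base-red edge $u_iw$, the set $\{u_i,w\}\cup(X\setminus\{x_i\})$ is a $t$-clique whose other edges are all blue. Hence $u_iw$ is red, and the trees rooted at $u_1,\dots,u_{t-1}$ are entirely red. So every edge of $K$ is blue, a contradiction. Thus $F\to(T,K_t)$. ∎

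**Proof of Proposition D.** Put $T=T(s,0)$, and choose a $K_t$-free $\Gamma_0\to(T,K_{t-1})$. A projective plane of order $s-1$ has $s^2-s+1\ge2(t-1)$ lines, and its incidence graph is $s$-regular.

Start the pattern $P$ with a base-blue $t$-clique $K$. For each $u\in K$, add on new vertices:

* a base-red incidence graph of the plane, with all its lines joined to $u$ in base-red;
* two disjoint base-blue copies of $K_{t-1}$ on these lines;
* $s$ further base-blue copies of $\Gamma_0$, completely joined to $u$ in base-red.

In the base-red component of $u$, only $u$ and the lines have degree at least $s+1$, and they lie in opposite classes of the bipartition. So both ends of the spine of a base-red $T$ would be lines, with all their base-red edges used. This creates a 4-cycle through $u$ and their common point. Hence there is no base-red $T$.

The only base-blue $K_t$ in $P$ is $K$, and no base-blue edge leaves it. So $F=F(P,K)\not\to(T,K_t\cdot K_2)$.

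Suppose $F$ has a good colouring, and take a copy of $P$ in which all incidence edges are red. Each $u\in K$ has a red edge to each of its $s$ copies of $\Gamma_0$.

Each $u$ also has a red edge to a line. Otherwise its two cliques of lines contain red edges $\lambda_1\lambda_1'$ and $\lambda_2\lambda_2'$, respectively. Let $z$ be the common point of $\lambda_1$ and $\lambda_2$. Then there is a red $T$ with spine $\lambda_1z\lambda_2$: the leaves at $\lambda_i$ are $\lambda_i'$ and the other $s-1$ points of $\lambda_i$.

Finally, $K$ has a red edge $vu$. Together with a red edge from $u$ to a line $\lambda$, it forms the spine $vu\lambda$ of a red $T$. This contradiction shows that $F\to(T,K_t)$. ∎

## 8. Proof of Theorem C

Both $G$ and $H$ have an edge, since edgeless graphs are not Ramsey for $(T,K_t)$. By (T1), one of them contains $K_t$, say $H$.

Apply Corollary 6 for the tree $T$, with $P$ a base-red copy of $T$ and $K=\emptyset$. The resulting graph is Ramsey for $(T,K_t)$, and hence for $(G,H)$. Its base colouring has no blue $K_t$, and its non-trivial red components are copies of $T$. So $G\subseteq T$.

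Next we show that every block of $H$ has at most $t$ vertices, by a variant of an argument in [1]. Take a $t$-uniform hypergraph with girth greater than $|H|$ and chromatic number greater than $|T|$, and put a clique on each hyperedge. By (T3), any colouring with no red $T$ leaves some hyperedge entirely blue. So this graph is Ramsey for $(T,K_t)$, and hence for $(G,H)$. In particular it contains $H$. As in (T2), each block of $H$ lies in one hyperedge.

It follows that $V(H)$ splits into $t-1$ classes, each inducing a graph of maximum degree at most one. Assign one vertex arbitrarily, and traverse the blocks away from it. Each new block has one assigned vertex. Put its other vertices into the other $t-2$ classes, at most two in each. This is possible because $2(t-2)\ge t-1$.

Suppose $G\ne T$, so that $G$ is a smaller tree. Let $F$ have $t-1$ parts, each consisting of $N$ disjoint copies of $G$, with all edges between different parts present. Colouring the parts red and the other edges blue shows that $F\not\to(T,K_t)$.

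Now take any colouring of $F$ with no red $G$. By (T3), it has $O(N)$ red edges. Fix a blue edge in each of the given copies of $G$. Independently in each part, select $|H|$ of these edges uniformly at random.

The expected number of red edges joining selected vertices in different parts is $O(N)\cdot(|H|/N)^2$, which is less than one for large $N$. So there are $t-1$ blue matchings of size $|H|$ that are completely joined to each other in blue. By the partition above, they contain a blue $H$.

Thus $F\to(G,H)$, a contradiction. Hence $G=T$. The last assertion follows from Theorem A. ∎

## References

1. S. Boyadzhiyska, D. Clemens, P. Gupta, J. Rollin, *Ramsey equivalence for asymmetric pairs of graphs*, SIAM J. Discrete Math. 38 (2024), 55–74; arXiv:2206.03898.
2. J. Fox, A. Grinshpun, A. Liebenau, Y. Person, T. Szabó, *What is Ramsey-equivalent to a clique?*, J. Combin. Theory Ser. B 109 (2014), 120–133.
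3. J. Nešetřil, V. Rödl, *The Ramsey property for graphs with forbidden complete subgraphs*, J. Combin. Theory Ser. B 20 (1976), 243–249.
4. P. Erdős, A. Hajnal, *On chromatic number of graphs and set-systems*, Acta Math. Acad. Sci. Hungar. 17 (1966), 61–99.
5. S. A. Burr, P. Erdős, R. J. Faudree, C. C. Rousseau, R. H. Schelp, *Ramsey-minimal graphs for forests*, Discrete Math. 38 (1982), 23–32.
6. D. Liu, *On the Ramsey classes of random hypergraphs*, arXiv:2605.28472.
7. M. Axenovich, P. Schmitteckert, *Non-isomorphic graphs have distinct vertex-Ramsey classes*, arXiv:2610.03704.
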